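\documentclass{iopart}
\usepackage{iopams}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\U}{\hat U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\tilde w}
\newcommand{\proofstart}{\noindent\textit{Proof.}\ }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{First-order transition and loss of the 1RSB phase in generalized $p$-spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized $p$-spin glasses built on a traceless diagonal operator $\U$ whose two extreme eigenvalues have different moduli. Such models have been expected to freeze at large $p$ like the Ising $p$-spin glass, into a one-step replica symmetry breaking (1RSB) state without latent heat. We prove that they do not. For all large $p$ the replica symmetric phase ends in a thermodynamic first-order transition, and we find the asymptotics of its temperature and latent heat. A 1RSB phase follows if the ratio of the two moduli exceeds $r_c\approx0.702$. If the ratio is below $r_c$, there is no 1RSB phase at any temperature, and the number of steps of replica symmetry breaking in the glass diverges with $p$. The quadrupole glass with ${\bf J}=1$ is of the second kind. It has a transition with latent heat for every $p\geq10$.
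\end{abstract}

\maketitle

\section{Introduction\label{Sec:Intro}}

The low-temperature phase of a mean-field spin glass is described by replica symmetry breaking (RSB)~\cite{SK,MPV}. The way in which the symmetry breaks depends on the model. In the Ising $p$-spin glass with $p\geq3$~\cite{Derrida,GM,Gardner}, the replica symmetric (RS) phase gives way to a one-step (1RSB) phase. The glass order parameter jumps, but the 1RSB parameter $m$ equals one at the transition and there is no latent heat. Further breaking starts at the Gardner temperature, which is exponentially small in $p$. This sequence of phases has recently been proved by Zhou~\cite{Zhou}.

Orientational glasses lead to models in which a diagonal operator $\U$, such as a quadrupole moment, takes the place of the Ising spin~\cite{SC2011}. Tareyeva, Schelkacheva and Chtchelkatchev~\cite{TSC} obtained a phase diagram in $p$ for operators without reflection symmetry. It has three regimes. For $p<2+\Delta p$ the 1RSB solution is unstable. For $2+\Delta p<p<p_c$ a stable 1RSB solution appears continuously. For $p>p_c$ it appears with a jump, at $m=1$, as in the Ising case. For the ${\bf J}=1$ quadrupole they found numerically $\Delta p=0.5$ and $p_c=3.3$. The first value was later recovered from a fourth-order expansion~\cite{SC2017}. These calculations follow the branches that grow out of the RS solution, and they do not exclude a distant solution with a better free energy.

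Distant solutions are known to matter in models with reflection symmetry. Spin-one models with a crystal field have first-order transitions, as replica calculations show at $p=\infty$~\cite{Mottishaw,ACN} and in the spherical approximation~\cite{FL}. The Gardner temperature of the spin-one glass depends on large $p$ in the same way as the Ising one~\cite{TS2018}. Strongly asymmetric spins occur in the maximum-average submatrix and subtensor problems, where a frozen 1RSB phase is found when an imposed density tends to zero at fixed $p$~\cite{Erba}. We do not know of an earlier solution of the model of Ref.~\cite{TSC} at large $p$.

\textit{Our results.} We determine the equilibrium state for large $p$ and all temperatures. The only assumption on the traceless operator $\U$ is that its largest and smallest eigenvalues have different moduli. Let $r<1$ be the ratio of these moduli. We find that the third regime of Ref.~\cite{TSC} does not extend to large $p$. It is replaced by the behaviour shown in table~\ref{tab}.

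The RS phase ends at $T_c\propto\|\U\|^p\sqrt{\ln p/p}$, and the entropy jumps there by a finite amount (Theorem~\ref{th1}). The structure of the glass is governed by an explicit exponent $\kappa(r)$. The 1RSB solution is exact for $p^{2-\kappa+o(1)}<T/T_c<1$, and it fails at lower temperatures, together with every fixed number of RSB steps (Theorem~\ref{th2}). The 1RSB window is present for $r>r_c\approx0.702$ and absent for $r<r_c$. The ${\bf J}=1$ quadrupole has $r=1/2$, so at large $p$ it has no 1RSB phase. For this model we also prove that there is latent heat for every $p\geq10$ (Theorem~\ref{th3}). The proofs start from the Parisi formula and assume no ansatz for the order parameter.

\begin{table}[h]
\caption{\label{tab}Phases met on cooling at large $p$. Here $k$ is any fixed integer.}
\begin{indented}
\item[]\begin{tabular}{@{}llll}
\br
Spins & Phases & Latent heat & 1RSB ends at $T/T_c$\\
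\mr
Ising~\cite{Gardner,Zhou} & RS, 1RSB, full RSB & no & exponentially small\\
$r_c<r<1$ & RS, 1RSB, more than $k$ steps & yes & $p^{2-\kappa+o(1)}$\\
$0<r<r_c$ & RS, more than $k$ steps & yes & no 1RSB phase\\
\br
\end{tabular}
\end{indented}
\end{table}

\textit{Structure of the paper.} Section~\ref{Sec:Maineq} contains the variational formula and its extremum conditions. In Sec.~\ref{Sec:disc} we describe the glass qualitatively and introduce the constants. The first-order transition is established in Sec.~\ref{Sec:first}, and the range of the 1RSB solution in Sec.~\ref{Sec:stab}. Section~\ref{Sec:quad} treats the quadrupole glass, and Sec.~\ref{Sec:Conc} concludes. The extremum conditions are derived in the Appendix.

\section{Generalized $p$-spin model}

\subsection{Main equations\label{Sec:Maineq}}

For integer $p\geq3$ the Hamiltonian is
\begin{equation}
H=-\sum_{i_1\leq\dots\leq i_p}J_{i_1\dots i_p}\U_{i_1}\cdots\U_{i_p},
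\end{equation}
with independent centred Gaussian couplings of variance $p!J_0^2/(2N^{p-1})$. The matrix $\U$ is diagonal, of size $d$, and $\Tr\U=0$. We absorb the norm $\|\U\|$ into
\begin{equation}
\beta=\frac{J_0\|\U\|^p}{\sqrt2\,T}
\end{equation}
and change the sign of $\U$ if necessary. From now on the eigenvalues of $\U$ lie in $[-r,1]$, both end points are eigenvalues, and $0<r<1$. We put $a=1+r$ and denote by $d_0$ the multiplicity of the eigenvalue $1$. The symbol $\|\U\|$ always refers to the original operator.

A configuration $\sigma$ assigns an eigenvalue to each site. Up to terms that do not affect the limit $N\to\infty$, we have $-H/T=\beta Y(\sigma)$, where $Y$ is a centred Gaussian process with
\[
\E\,Y(\sigma)Y(\sigma')=NR_{\sigma\sigma'}^p,\qquad R_{\sigma\sigma'}=\frac1N\sum_i\sigma_i\sigma_i'.
\]
We study the convex function
\[
\cF(\beta)=\lim_{N\to\infty}N^{-1}\,\E\ln\Tr\rme^{\beta Y}.
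\]
The energy per site is $-T\beta\cF'$ and the entropy per site is $\cF-\beta\cF'$. Jensen's inequality gives $\cF\geq\ln d$.

Let $\mu$ be a probability measure on the overlaps $q\in[0,1]$, and let $m=\mu([0,q])$. We use the variable
\[
t=\tau(q)=\beta^2pq^{p-1},
\]
with inverse $q(t)$, and regard $m$ and the support of $\mu$ in terms of either $q$ or $t$. For real $\gamma$, let $\Phi$ solve the Parisi equation
\begin{equation}\label{pde}
\fl \Phi_t+\case12(\Phi_{xx}+m_t\Phi_x^2)=0,\qquad
\Phi(\tau(1),x)=\ln\Tr\exp\left[x\U+\left(\gamma-\case12\tau(1)\right)\U^2\right].
\end{equation}
The Parisi formula for general spins~\cite{Panchenko,MP} states that
\begin{eqnarray}\label{CM}
\fl\lim_{N\to\infty}\frac1N\E\ln\Tr\exp\left[\beta Y-\case12N\beta^2R_{\sigma\sigma}^p+N\gamma R_{\sigma\sigma}\right]\nonumber\\
=\inf_\mu\left[\Phi(0,0)+\frac{\beta^2(p-1)}2\int q^p\,\rmd\mu\right].
\end{eqnarray}
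In this form it holds for both even and odd $p$; see~\cite[Corollary~8.3]{CM} and~\cite[Theorem~1.1]{Chen}.

Now use $R^p=\max_{0\leq w\leq1}[pw^{p-1}R-(p-1)w^p]$ for $R\in[0,1]$. Restricting $w$ to a fine grid and applying Gaussian concentration, we obtain
\begin{equation}\label{parisi}
\fl\cF=\max_{w}\min_\mu\cP(w,\mu),\qquad
\cP=\Phi(0,0)+\frac{\beta^2(p-1)}2\left(\int q^p\,\rmd\mu-w^p\right),
\end{equation}
where $\gamma=\tau(w)/2$ in Eq.~(\ref{pde}). An \emph{equilibrium} is a maximizing $w$ together with a minimizing $\mu$. It is RS if $\mu$ has one atom, 1RSB if $\mu$ has two atoms, and so on. For one and two atoms, $\cP$ is the replica expression of Ref.~\cite{TSC}.

The local field is the diffusion
\[
\rmd X_t=m_t\Phi_x(t,X_t)\,\rmd t+\rmd W_t,\qquad X_0=0,
\]
where $W$ is a Brownian motion. Put $M_t=\Phi_x(t,X_t)$ and $C_t=\Phi_{xx}(t,X_t)$. By It\^o's formula,
\begin{equation}\label{ito}
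\rmd M_t=C_t\,\rmd W_t,\qquad \rmd C_t=-m_tC_t^2\,\rmd t+\Phi_{xxx}\,\rmd W_t .
\end{equation}
We define
\begin{eqnarray}
\Gamma_t=\E M_t^2,\qquad\chi_t=\E C_t,\qquad g(t)=\int_0^t[\Gamma_s-q(s)]\,\rmd s,\nonumber\\
\lambda_t=1-\tau'(q(t))\,\E C_t^2=-\frac{\rmd}{\rmd q}(\Gamma-q).\label{replicon}
\end{eqnarray}
At an atom of $\mu$, $\lambda_t$ is the replicon eigenvalue.

Let $t_-$ and $t_+$ be the smallest and largest points of the support, and put $\theta=\tau(w)$. For $t\geq t_+$ we have $m_t=1$ and
\[
\Phi(t,x)=\ln\Tr\exp[x\U+\case12(\theta-t)\U^2].
\]
We write $\langle\cdot\rangle$ for the corresponding single-site Gibbs average at $(t_+,X_{t_+})$, and $\cS$ for the expected entropy of this distribution on $d$ states.

\begin{lemma}\label{lem1}
For each $w$ the minimizing $\mu$ is unique. Every equilibrium has the following properties.

(i) $w=\E\langle\U^2\rangle$ and $t_+<\theta$.

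(ii) Every point $t$ of the support maximizes $g$ and satisfies $\Gamma_t=q(t)$ and $\lambda_t\geq0$.

(iii) With $\cE=\int_0^wm\tau\,\rmd q$ and $D=g(t_+)-g(\theta)\geq0$,
\begin{equation}\label{ident}
\chi_0=\int_0^wm\,\rmd q,\qquad\int_0^\theta\chi_t\,\rmd t=\cE+D,\qquad\cF\leq\cS+\cE .
\end{equation}

(iv) $\cF'(\beta-)\leq\cE/\beta\leq\cF'(\beta+)$.
\end{lemma}

The lemma adapts standard arguments for Ising spins~\cite{AC,JT,JT2} and is proved in the Appendix. In view of (i), we stop all processes at $t=\theta$.

It is convenient to replace $\Phi_x\in(-r,1)$ by
\[
n(t,x)=\frac{1-\Phi_x(t,x)}a\in(0,1).
\]
The process $n_t=n(t,X_t)$ is a martingale. Its mean $\eps=n_0$ will be called the defect density. We set
\begin{equation}\label{defs}
q_0=\Gamma_0=(1-a\eps)^2,\qquad t_0=\tau(q_0),\qquad\tw=1-a(2-a)\eps .
\end{equation}
Then
\[
v_t\equiv a^2\,\E\,n_t(1-n_t)=\tw-\Gamma_t .
\]
Since $\Gamma$ increases, $t_0\leq t_-$. Since $\U^2\leq r+(1-r)\U$, we have $q_0<w\leq\tw$.

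There is a constant $c_0\in(0,1]$, depending only on $\U$, such that for all $t\leq\theta$ and all $x$
\begin{equation}\label{curv}
\min(m_t,c_0)\,a^2n(1-n)\leq\Phi_{xx}\leq a^2n(1-n)\leq1 .
\end{equation}
At $t=\theta$, the upper bound is the largest variance of a variable in $[-r,1]$ with given mean. The lower bound holds there because $\Phi_{xx}$ and $n(1-n)$ are positive and have the same exponential order as $x\to\pm\infty$. For $t<\theta$ we compare two consequences of Eq.~(\ref{ito}), in which $\E_t$ is the expectation given $X_t=x$:
\begin{equation}\label{two}
\fl C_t=\E_t\Big[C_\theta+\int_t^\theta m_sC_s^2\,\rmd s\Big],\qquad
a^2n_t(1-n_t)=\E_t\Big[a^2n_\theta(1-n_\theta)+\int_t^\theta C_s^2\,\rmd s\Big].
\end{equation}

\subsection{Discussion\label{Sec:disc}}

The following picture motivates the constants but is not used in the proofs. The variance $NR_{\sigma\sigma}^p$ is exponentially small in $p$ unless nearly all sites have $|\sigma_i|=1$. For Ising spins there are $2^N$ such configurations to choose from. For $r<1$ there is only one, $\sigma_i\equiv1$. To have a choice, the system must create defects with $\sigma_i=-r$. A density $\eps=u/p$ of defects provides the entropy $u\ln p/p$. It leaves the variance $\rme^{-a(2-a)u}$, of which $\rme^{-2au}$ is common to all configurations. A random-energy estimate~\cite{Derrida} then suggests maximizing
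\[
G(u)=u\left(\rme^{-a(2-a)u}-\rme^{-2au}\right).
\]

The function $G$ is strictly log-concave and vanishes at $0$ and $\infty$. Its unique maximizer is $c=y/a^2$, where $y>0$ solves
\begin{equation}\label{yeq}
\frac1y+\frac1{1-\rme^{-y}}=\frac2{1+r}.
\end{equation}
We define
\begin{equation}\label{const}
\fl G_*=G(c),\qquad\nu=\rme^{-y},\qquad s_*=\frac{1-\nu}y,\qquad b=\frac c{1-\nu},\qquad
\kappa=b(1-\nu)^2=\frac{(1+s_*)^2}{4s_*}.
\end{equation}
The last equality and the relations
\begin{equation}\label{rel}
ab(2-a-2\nu)=1,\qquad a^2b=1/s_*
\end{equation}
follow from Eq.~(\ref{yeq}). Note that $\nu<s_*<1$. Both $y$ and $\kappa$ increase with $r$. The value $\kappa=2$ corresponds to $s_*=3-2\sqrt2$, that is, to $y\approx5.811$ and
\[
r=r_c\approx0.702 .
\]

Below $L=\ln p$ and $E_*=\sqrt{2G_*L/p}$. The operator $\U$ is fixed, and $K$ denotes a positive constant that depends only on $\U$ and may change from line to line. Limits are taken along an arbitrary sequence of equilibria with $p\to\infty$ and $\beta=\beta_p$. They are therefore uniform in temperature.

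\subsection{First-order transition\label{Sec:first}}

\begin{theorem}\label{th1}
For all sufficiently large $p$ there is a temperature
\begin{equation}\label{Tc}
T_c=[1+o(1)]\,\frac{J_0\|\U\|^p}{\ln(d/d_0)}\sqrt{\frac{G_*\ln p}p}
\end{equation}
with the following properties.

(a) For $T>T_c$ every equilibrium is RS, $w=\Tr\U^2/d+o(1)$, and the entropy per site is $\ln d+o(1)$.

(b) For $T<T_c$ every equilibrium has $p(1-w)=a(2-a)c+o(1)$, and the energy per site is $-[1+o(1)]J_0\|\U\|^p\sqrt{G_*\ln p/p}$.

(c) At $T_c$ the entropy per site jumps by $\ln(d/d_0)+o(1)$.
\end{theorem}

\subsubsection{Free energy bounds}

We need two bounds that hold for every $p$. Let $\varphi$ be the standard normal density, and let $z_\eps$ be the point above which it has mass $\eps$.

\begin{lemma}\label{lem2}
Let $0<\eps<1/(2a)$ be arbitrary and put $\Lambda=[1-a(2-a)\eps]^p-(1-2a\eps)^p$. Then
\begin{equation}\label{low}
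\cF\geq(1-\eps)\ln d_0+\beta\sqrt{\eps\Lambda}\;\varphi(z_\eps)/\eps .
\end{equation}
\end{lemma}

\proofstart Keep the configurations with $\eps N$ sites equal to $-r$ and the others equal to $1$. Each has multiplicity at least $d_0^{(1-\eps)N}$. If two of them share $uN$ defects, their overlap is $1-2a\eps+a^2u$. Its $p$th power is convex in $u\in[0,\eps]$, so
\[
\E[Y(\sigma)-Y(\sigma')]^2\geq2N\Lambda(\eps-u)/\eps .
\]
The right-hand side is the mean square increment of the process $\sqrt{\Lambda/\eps}\sum_{i:\,\sigma_i=-r}Z_i$, with independent standard normal $Z_i$. By the Sudakov--Fernique inequality~\cite{AT}, $\E\max Y$ is at least the expected maximum of this process. That maximum selects the $\eps N$ largest $Z_i$, whose sum is $N\varphi(z_\eps)+o(N)$. \proofend

We have $\varphi(z_\eps)/\eps\sim\sqrt{2\ln(1/\eps)}$ as $\eps\to0$. The choice $\eps=c/p$ therefore gives
\begin{equation}\label{low2}
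\cF\geq\ln d_0-o(1)+[1-o(1)]\beta E_* .
\end{equation}

The upper bound comes from the entropy consumed by the martingale $n_t$. The first step is the usual relation between information and mean square error~\cite{GSV}. The remainder term will later determine $m$. Let $h(u)=-u\ln u-(1-u)\ln(1-u)$ and
\begin{equation}\label{V}
V=w^p-q_0^p+pw^{p-1}(\tw-w),\qquad0<V\leq\tw^p-q_0^p .
\end{equation}

\begin{lemma}\label{lem3}
For every equilibrium and every $0<\zeta\leq2$,
\begin{equation}\label{up}
\cE+\frac{\zeta t_0}{4v_0}\left(\frac{\chi_0}\zeta-v_0\right)^2\leq\frac{h(\eps)}\zeta+\frac{\zeta\beta^2V}2 .
\end{equation}
\end{lemma}

\proofstart It\^o's formula for $h(n_t)$ and the Cauchy--Schwarz inequality give
\[
\fl 2h(\eps)\geq\int_0^\theta\E\frac{C_t^2}{a^2n_t(1-n_t)}\,\rmd t\geq\int_0^\theta\frac{\chi_t^2}{v_t}\,\rmd t
=\int_0^\theta\left[2\zeta\chi_t-\zeta^2v_t+\frac{(\chi_t-\zeta v_t)^2}{v_t}\right]\rmd t .
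\]
Integration by parts shows that $t_0v_0+\int_{t_0}^\theta[\tw-q(t)]\,\rmd t=\beta^2V$. Also $g(t_0)-g(\theta)\leq D$, because $t_+$ maximizes $g$. Hence
\[
\int_0^\theta v_t\,\rmd t\leq\beta^2V+D-\int_0^{t_0}(v_0-v_t)\,\rmd t .
\]
We insert this and Eq.~(\ref{ident}), and drop the non-negative term $(2\zeta-\zeta^2)D$. On $[0,t_0]$ we have $\chi_t=\chi_0$, since $m$ vanishes before $t_0$. Thus
\[
2h(\eps)\geq2\zeta\cE-\zeta^2\beta^2V+\zeta^2\int_0^{t_0}\left[v_0-v_t+\frac{(\chi_0/\zeta-v_t)^2}{v_t}\right]\rmd t .
\]
Since $0<v_t\leq v_0$, the last integrand is at least
\[
\frac{(v_0-v_t)^2+(\chi_0/\zeta-v_t)^2}{v_0}\geq\frac{(\chi_0/\zeta-v_0)^2}{2v_0}.
\]
This proves Eq.~(\ref{up}). \proofend

\subsubsection{Proof of Theorem~\ref{th1}}

Call an equilibrium \emph{dense} if $\eps\geq p^{-1/2}$ and \emph{sparse} otherwise.

For a dense equilibrium, $\tw^{p-2}\leq\rme^{-\sqrt p/K}$. Suppose that $\beta\geq p$. Then Eqs.~(\ref{ident}) and (\ref{up}), with $\zeta=p/\beta$, give $\cF\leq K\beta/p$. This contradicts Eq.~(\ref{low2}), so $\beta<p$.

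It follows that $\theta$, $\cE$, $\cE/\beta$ and $\max_{q\leq w}\tau'(q)$ are all at most $p^4\rme^{-\sqrt p/K}$. Since $C_t\leq1$, we get $\lambda_t>0$ on $[0,\theta]$. So $\Gamma-q$ has at most one zero there, and $\mu$ is a single atom. Moreover $w\to\Tr\U^2/d$ and $\cF=\ln d+o(1)$. Comparison with Eq.~(\ref{low2}) yields
\begin{equation}\label{dense}
\beta E_*\leq\ln(d/d_0)+o(1).
\end{equation}

For a sparse equilibrium, $\E\langle1-\U\rangle=a\eps$ shows that the eigenvalues other than $1$ have expected weight at most $K\eps$. By concavity of the entropy, $\cS\leq\ln d_0+o(1)$. The two lower bounds on $\cF$ then give
\begin{equation}\label{Elow}
\cE\geq\ln(d/d_0)-o(1),\qquad\cE\geq[1-o(1)]\beta E_*-o(1).
\end{equation}
From now on we fix
\begin{equation}\label{zeta}
\zeta=\beta^{-1}\sqrt{2h(\eps)/V}.
\end{equation}
This number is at most $2$. Otherwise Eq.~(\ref{up}) with $2$ in place of $\zeta$ would give $\cE\leq h(\eps)=o(1)$. Hence $\cE\leq\beta\sqrt{2h(\eps)V}$.

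Put $u=p\eps$. We have
\[
\fl h(\eps)\leq\frac up\left[L+\ln\frac{\rme}u\right],\qquad
V\leq\rme^{-a(2-a)u}-\rme^{-2au}\left(1-\frac{Ku^2}p\right).
\]
So $ph(\eps)V/L\leq G(u)+o(1)$ uniformly in $u$, and $\cE\leq[1+o(1)]\beta E_*$. Together with Eq.~(\ref{Elow}), this forces
\begin{equation}\label{sparse}
\beta E_*\geq\ln(d/d_0)-o(1),\qquad\cE=[1+o(1)]\beta E_*,\qquad p\eps\to c .
\end{equation}
It also forces the upper bound in Eq.~(\ref{V}) to be an equality up to $o(1)$. With $z=p(\tw-w)$, which is bounded, the difference between its two sides is $\tw^p[1-(1+z)\rme^{-z}]+o(1)$. Therefore
\begin{equation}\label{wq}
p(\tw-w)\to0,\qquad p(w-q_0)\to y,\qquad t_0/\theta\to\nu .
\end{equation}

The slope $\cE/\beta$ is thus $o(E_*)$ for dense equilibria and $[1+o(1)]E_*$ for sparse ones. By Lemma~\ref{lem1}(iv) and the convexity of $\cF$, a dense equilibrium cannot occur at a larger $\beta$ than a sparse one. So there is a $\beta_c$ below which all equilibria are dense and above which all are sparse. Equations~(\ref{dense}) and (\ref{sparse}) give $\beta_cE_*\to\ln(d/d_0)$, which is Eq.~(\ref{Tc}). At $\beta_c$ the derivative $\cF'$ jumps by $[1+o(1)]E_*$. Statements (a)--(c) follow. \proofend

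\subsection{Stability of 1RSB solution\label{Sec:stab}}

\begin{theorem}\label{th2}
Fix $\delta>0$ and an integer $k$. For all sufficiently large $p$, every equilibrium at $T<T_c$ breaks replica symmetry and has the following properties.

(a) If $T/T_c\geq p^{2-\kappa+\delta}$, then $\mu$ has exactly two atoms. The replicon eigenvalue is positive at both, and the weight of the lower atom is
\[
m=[1+o(1)]\,\frac{2c}{\ln(d/d_0)}\,\frac{\ln p}p\,\frac T{T_c}.
\]

(b) If $T/T_c\leq p^{2-\kappa-\delta}$, then the support of $\mu$ has more than $k$ points.

In particular, for $r<r_c$ the conclusion of (b) holds at every $T<T_c$.
\end{theorem}

The proof occupies Secs.~\ref{Sec:m}--\ref{Sec:steps}. All equilibria considered there are sparse. With $\zeta$ from Eq.~(\ref{zeta}), put $\ell=\zeta\theta$. Equations~(\ref{sparse}) and (\ref{wq}) give
\begin{equation}\label{scales}
\zeta=[1+o(1)]\frac{2cL}{p\beta E_*}\leq\frac{KL}p,\qquad\zeta\ell=\zeta^2\theta=[2b+o(1)]L .
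\end{equation}
Hence $\ell\geq p/K$, while $1/\zeta$ and $\sqrt\theta$ are $o(\ell)$. Up to constant factors, $\theta$ equals $p\beta^2$, and $\tau'(q)$ equals $p\theta$ on $[q_0,w]$. A factor $\rme^{o(L)}$ is written as $p^{o(1)}$.

\subsubsection{Shape of the order parameter\label{Sec:m}}

We first show that $m$ is close to a step function:
\begin{equation}\label{L1}
\int_0^\theta\left|m_t-\zeta\,{\bf1}_{t\geq t_0}\right|\rmd t=o(\ell).
\end{equation}
By Eq.~(\ref{sparse}), the inequality (\ref{up}) is asymptotically an equality, and its remainder is $o(\cE)$. Now $\cE$ is of order $\zeta\beta^2$, $t_0$ is of order $p\beta^2$, and $v_0$ is of order $1/p$. So $\chi_0=[1+o(1)]\zeta v_0$. By Eqs.~(\ref{ident}) and (\ref{wq}),
\[
\fl\int_{q_0}^wm\,\rmd q=[1+o(1)]\,\zeta(w-q_0),\qquad
\int_{q_0}^wm\tau\,\rmd q=[1+o(1)]\,\zeta\int_{q_0}^w\tau\,\rmd q .
\]
Let $u=(q-q_0)/(w-q_0)$ be uniformly distributed on $[0,1]$. These relations say that $m$ has mean $[1+o(1)]\zeta$ and that its covariance with $\tau$ is $o(\zeta\theta)$.

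The increasing function $m$ is a superposition of steps ${\bf1}_{u\geq u'}$ with positive weights. Since $\rmd\tau/\rmd u\geq\theta/K$, each step has covariance at least $\theta u'(1-u')/K$ with $\tau$. Its mean absolute deviation is $2u'(1-u')$. So the mean absolute deviation of $m$ is $o(\zeta)$, which proves Eq.~(\ref{L1}). By monotonicity, $m_{s\theta}=[1+o(1)]\zeta$ for each fixed $s\in(\nu,1)$.

The function $\Phi$ is Lipschitz in $m$ for the norm in Eq.~(\ref{L1}); see the Appendix. For $m\equiv\zeta$ it equals $\zeta^{-1}\ln\E\exp[\zeta\Phi(\theta,x+W_{\theta-t})]$, and $\Phi(\theta,x)=\max(x,-rx)+O(1)$. Hence, uniformly in $x$ and $t\in[t_0,\theta]$,
\begin{equation}\label{lines}
\Phi(t,x)=\max\left\{x+\case12\zeta(\theta-t),\,-rx+\case12r^2\zeta(\theta-t)\right\}+o(\ell).
\end{equation}
The two lines cross at $x_t=-(2-a)\zeta(\theta-t)/2$. We put
\[
Q(x)=\rme^{-a\zeta(x-x_t)}.
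\]
By convexity of $\Phi$, the point where $n=1/2$ is $x_t+o(\ell)$. Let $t=s\theta$ with fixed $s\in(\nu,1)$. Then $m_t<c_0$, and Eq.~(\ref{curv}) shows that $\ln[n/(1-n)]$ decreases in $x$ at a rate of at least $am_t$. Thus, for $x=O(\ell)$,
\begin{equation}\label{nQ}
n\leq p^{o(1)}\min(1,Q),\qquad1-n\leq p^{o(1)}\min(1,1/Q).
\end{equation}

\subsubsection{Distribution of local fields}

Let $\rho_t$ be the density of $X_t$. By Girsanov's theorem and Eq.~(\ref{pde}), the law of $X$ on $[0,t]$ has the density
\[
\exp\int_{[0,t)}[\Phi(t,W_t)-\Phi(t',W_{t'})]\,\rmd m_{t'}
\]
with respect to Wiener measure.

Suppose that $t/\theta\to s\in(\nu,1]$ and that the mass of $\rmd m$ on $[0,t)$ is $[1+o(1)]\zeta$. By Eq.~(\ref{L1}), all but $o(\zeta)$ of this mass lies at $t_0+o(\theta)$. We bound $\Phi(t',\cdot)$ from below by the first line in Eq.~(\ref{lines}), and use Eq.~(\ref{lines}) itself for $\Phi(t,\cdot)$. Given $W_t=x=O(\ell)$, the integral $\int W_{t'}\,\rmd m_{t'}$ is Gaussian. Its mean is $\zeta xt_0/t+o(L)$ and its variance is $\zeta^2t_0(1-t_0/t)+o(L)$. Completing the square, we find
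\begin{equation}\label{dens}
\rho_t(x)\leq p^{o(1)}\,\cN_t(x)\,[1+Q(x)],\qquad x=O(\ell),
\end{equation}
where $\cN_t$ is the normal density with mean $\zeta(t-t_0)$ and variance $t$. Since $|X_t-W_t|\leq K\ell$, the region $|x|>K'\ell$ has probability less than $p^{-2}$ for a large enough constant $K'$.

For fixed real $j$, a Gaussian integral and Eq.~(\ref{rel}) give
\[
\int\cN_tQ^j\,\rmd x=p^{-j+j(j-1)s/s_*+o(1)}.
\]
By Eq.~(\ref{nQ}), $n^2(1+Q)\leq p^{o(1)}Q^j$ for $1\leq j\leq2$, and $n(1-n)(1+Q)\leq p^{o(1)}Q^j$ for $0\leq j\leq1$. We choose $j$ slightly above or slightly below $1$. For each fixed $s\in(\nu,1)$ other than $s_*$, this gives an $\eta>0$ such that
\begin{equation}\label{thr}
\E n_{s\theta}^2\leq p^{-1-\eta}\quad(s<s_*),\qquad v_{s\theta}\leq p^{-1-\eta}\quad(s>s_*).
\end{equation}

Consequently $p(\Gamma_{s\theta}-q_0)$ tends to $0$ for $s<s_*$ and to $y$ for $s>s_*$. On the other hand, $p[q(s\theta)-q_0]\to\ln(s/\nu)$, which lies strictly between $0$ and $y$. So $p[g(s\theta)-g(t_0)]/\theta$ converges uniformly to a function that strictly decreases on $[\nu,s_*]$ and strictly increases on $[s_*,1]$.

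By Lemma~\ref{lem1}(ii), the support therefore consists of a lower group at $t_0+o(\theta)$ and an upper group at $\theta-o(\theta)$. Between the groups $m=[1+o(1)]\zeta\in(0,1)$, so neither group is empty. This proves that replica symmetry is broken. Let $t_b$ be the largest point of the lower group, and $t_1$ the smallest point of the upper group.

\subsubsection{Replicon mode}

Consider an interval $[t,t')$ of length $\Delta$ on which $m$ is constant. The transition density of $X$ across it is
\begin{equation}\label{trans}
\frac1{\sqrt{2\pi\Delta}}\exp\left\{-\frac{(x'-x)^2}{2\Delta}+m[\Phi(t',x')-\Phi(t,x)]\right\}.
\end{equation}
Differentiating $n(t,x)=\E_tn_{t'}$ gives $\Phi_{xx}=-a\,{\rm Cov}_t(n_{t'},X_{t'})/\Delta$. The displacement $X_{t'}-x$ is a Brownian increment plus a drift of size at most $m\Delta$. Hence
\begin{equation}\label{cov}
\fl\Phi_{xx}(t,x)\leq\frac a\Delta\,\E_t\Big[\big(n_{t'}+n(t,x)\big)\,|X_{t'}-x|\Big]\leq2a\left(m+\Delta^{-1/2}\right).
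\end{equation}

\textit{The lower group.} Apply the first inequality of Eq.~(\ref{cov}) to $[t_b,t_1)$. For large $K$, displacements larger than $K\ell$ contribute at most $p^{-2}\ell$ to the expectation. So $\Phi_{xx}(t_b,x)\leq K\zeta(n+p^{-2})$.

For $t_0\leq t\leq t_b$, Eq.~(\ref{two}) gives
\[
C_t\leq\E_tC_{t_b}+m_{t_b}a^2n_t\leq K\zeta(n_t+p^{-2}).
\]
Since $\E n_t^2$ increases with $t$, Eq.~(\ref{thr}) yields
\[
1-\lambda_t\leq Kp\theta\zeta^2p^{-1-\eta}\to0 .
\]
Thus $\Gamma-q$ strictly decreases on $[t_0,t_b]$, and the lower group is the single atom $t_-=t_b$.

\textit{The upper group.} Put $\rho_*=p^{-\kappa}\theta^{-1/2}$. We claim that
\begin{equation}\label{rho1}
\rho_{t_1}(x)=p^{o(1)}\rho_*\qquad\mbox{for }x=o(\ell).
\end{equation}
The upper bound is Eq.~(\ref{dens}), because $\kappa=b(1-\nu)^2$.

For the lower bound, note that $X_{t_-}$ is centred normal with variance $t_-$. We use Eq.~(\ref{trans}) for starting points within $\sqrt\theta$ of $-\nu(1-\nu)\ell$. These lie to the right of $x_{t_-}$, since $2\nu<2-a$ by Eq.~(\ref{rel}). So the first line of Eq.~(\ref{lines}) applies to them. The total exponent, divided by $\zeta^2\theta$, tends to
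\[
-\case12\nu(1-\nu)^2-\case12\nu^2(1-\nu)+\nu(1-\nu)-\case12(1-\nu)=-\case12(1-\nu)^2 .
\]
This proves Eq.~(\ref{rho1}).

Call a quantity \emph{negligible} if it is smaller than every power of $1/p$. We know that $\theta-t_1=o(\theta)$ and, from Eq.~(\ref{L1}), that $\int_{t_1}^\theta m_t\,\rmd t=o(\ell)$. We can therefore choose $\eta_p\to0$, with $\eta_p\geq1/L$, so slowly that $X$ moves by more than $\eta_p\ell/2$ during $[t_1,\theta]$ only with negligible probability. This holds uniformly in the starting point.

Let $I=[-\eta_p\ell,\eta_p\ell]$. The function $n(\theta,x)$ approaches $0$ and $1$ exponentially as $x\to\pm\infty$, and $\eta_p\ell\geq p/(KL)$. By the martingale property, for $t\geq t_1$ the value $n(t,x)$ is negligible to the right of $I$, and $1-n(t,x)$ is negligible to the left of $I$.

For a fixed Brownian path, the map from $X_t$ to a later $X_{t'}$ has derivative $\exp\int m\Phi_{xx}\geq1$, so it cannot increase a density. Starting at $t_-$, we get $\rho_t\leq K\theta^{-1/2}$ everywhere. Starting at $t_1$ and using Eq.~(\ref{rho1}), we get $\rho_t\leq p^{o(1)}\rho_*$ on $I$ for all $t\in[t_1,t_+]$.

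Put $B_t=\sqrt{n_t(1-n_t)}$. We change the variable of integration from $x$ to $n$ and treat $I$ and its complement separately. This gives
\begin{equation}\label{upper}
\E\frac{C_t}{B_t}=a\int_0^1\frac{\rho_t\,\rmd n}{\sqrt{n(1-n)}}\leq p^{o(1)}\rho_*,\qquad t_1\leq t\leq t_+ .
\end{equation}
Since $C_t^2\leq C_t/B_t$, on this interval
\[
1-\lambda_t\leq p^{1+o(1)}\theta\rho_*=\beta p^{3/2-\kappa+o(1)}=(T_c/T)\,p^{2-\kappa+o(1)},
\]
where we used $\beta_c=p^{1/2+o(1)}$. Under the hypothesis of (a), the right-hand side tends to zero. Then $\Gamma-q$ strictly decreases on $[t_1,t_+]$, and the upper group is also a single atom. The value of $m$ is given by Eq.~(\ref{scales}). This proves (a).

\subsubsection{Further steps of replica symmetry breaking\label{Sec:steps}}

Suppose that (b) fails along a sequence. Passing to a subsequence, we may assume that the upper group consists of a fixed number of atoms $t_1<\dots<t_l=t_+$. We prove by induction on $j\leq l$ that
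\begin{equation}\label{ind}
\rho_{t_j}(x)\geq p^{-o(1)}\rho_*\qquad\mbox{for }x=o(\ell).
\end{equation}
For $j=1$ this is Eq.~(\ref{rho1}). Assume it for some $j<l$, and put $m=m_{t_j}$ and $\Delta=t_{j+1}-t_j$.

We claim that $m^2\Delta=o(L)$. If not, then $m^2\Delta\geq\eta L$ along a subsequence, for some $\eta>0$. By Eq.~(\ref{cov}), $\Phi_{xx}(t_j,\cdot)\leq Km$. So $1/4\leq n\leq3/4$ on a subinterval of $I$ of length at least $1/(Km)$, and
\[
v_{t_j}\geq p^{-o(1)}\rho_*/m .
\]

On this gap Eq.~(\ref{curv}) gives $C_t\geq c_0ma^2B_t^2$, which has two consequences. First, $\E B_{t_j}\leq p^{o(1)}\rho_*/m$ by Eq.~(\ref{upper}). Second, the drift of $B_t$ is $-C_t^2/(8a^2B_t^3)\leq-m^2B_t/K$. Therefore
\[
v_{t_j+\Delta/6}\leq a^2\,\rme^{-m^2\Delta/K}\,\E B_{t_j}=o(v_{t_j}).
\]
As $v$ decreases, its integral over the gap is at most $[1/6+o(1)]\Delta\,v_{t_j}$.

However, $g(t_j)=g(t_{j+1})$ shows that this integral equals the integral of $\tw-q(t)$. That function is positive and equals $v_{t_j}$ at $t_j$. Its slope is constant on the gap up to a factor $1+o(1)$, because $t_{j+1}/t_j\to1$. Its integral is thus at least $[1/2-o(1)]\Delta\,v_{t_j}$. This contradiction proves the claim.

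Now let $|x'-x|\leq\sqrt\Delta$. From $|\Phi_x|\leq1$ and $\Phi(t_j,x)\leq\E_{t_j}\Phi(t_{j+1},X_{t_{j+1}})$ we get
\[
\Phi(t_{j+1},x')-\Phi(t_j,x)\geq-2\sqrt\Delta-m\Delta .
\]
By the claim, the transition density (\ref{trans}) is then at least $p^{-o(1)}\Delta^{-1/2}$. Since $\sqrt\Delta=o(\ell)$, Eq.~(\ref{ind}) follows for $j+1$.

At $t_+$ we have $m=1$. By Eq.~(\ref{curv}), $1/4\leq n\leq3/4$ on a subinterval of $I$ of length at least $1/2$, and $\Phi_{xx}\geq1/K$ there. So Eq.~(\ref{ind}) gives $\E C_{t_+}^2\geq p^{-o(1)}\rho_*$, that is,
\[
1-\lambda_{t_+}\geq(T_c/T)\,p^{2-\kappa-o(1)}\geq p^{\delta-o(1)}.
\]
This contradicts $\lambda_{t_+}\geq0$ and proves (b). For $r<r_c$ we have $\kappa<2$, and the last statement of the theorem follows by taking $\delta<2-\kappa$. \proofend

\subsubsection{Discussion}

The exponent $\kappa$ measures how rare the sites with a nearly vanishing local field are. These sites destabilize the 1RSB solution. The first-order transition takes the system into the glass at $\beta=p^{1/2+o(1)}$, and the instability sets in at $\beta=p^{\kappa-3/2+o(1)}$. The ratio $r_c$ marks the point where these two powers coincide.

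Even when a 1RSB phase exists, it begins with $m$ of order $\ln p/p$. It cannot be found by imposing $m=1$. Statement (b) is similar in spirit to the divergence of the number of RSB steps for Ising spins as $T\to0$~\cite{ACZ}. Here, for $r<r_c$, the large number of steps is present immediately below the transition from the RS phase.

\subsection{Quadrupole glass with ${\bf J}=1$\label{Sec:quad}}

\subsubsection{Results}

The operator $3J_z^2-2$ has the eigenvalues $-2,1,1$. After normalization they become $1,-1/2,-1/2$, so that $d=3$, $d_0=1$ and $r=1/2$. Equation~(\ref{yeq}) gives $y\approx3.36$, $G_*\approx0.470$ and $\kappa\approx1.44$. Theorem~\ref{th1} yields
\[
T_c\simeq0.62\,J_0\,2^p\sqrt{\ln p/p},
\]
with the latent heat $[1+o(1)]T_c\ln3$ per site. Since $\kappa<2$, at large $p$ the equilibrium is not 1RSB at any $T<T_c$.

For this model the latent heat can be established at moderate $p$.

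\begin{theorem}\label{th3}
For every integer $p\geq10$, the entropy of the ${\bf J}=1$ quadrupole glass is discontinuous at some temperature $T>J_02^p/\sqrt{2p}$.
\end{theorem}

\proofstart The stated temperatures correspond to $\beta<\sqrt p$. Let $u$ be the fraction of sites with $\sigma_i=-1/2$, so that $R_{\sigma\sigma}=1-3u/4$. We split the trace into three sectors: $u\leq0.44$, $0.44<u<0.5$ and $u\geq0.5$. Along a subsequence of $N$, their free energies converge to convex functions $\cF_1,\cF_2,\cF_3$ of $\beta\in[0,\sqrt p]$. By Gaussian concentration, $\cF=\max_i\cF_i$.

For $u\geq0.44$, the function $p(1-3u/4)^p$ decreases in $p\geq10$. The annealed bound for a given $u$ is therefore at most
\[
h(u)+u\ln2+5(1-3u/4)^{10}\leq A(u)\equiv(1+u)\ln2+5(1-3u/4)^{10}.
\]
The function $A$ is convex, and
\[
A(0.44)<1.090,\qquad A(0.5)<1.086,\qquad A(0.58)<1.112 .
\]
For $u\geq0.58$ the annealed bound is at most $\ln3+5(0.565)^{10}<1.116$. Since $\ln3>1.098$, we conclude that $\cF_2<\cF$ and $\cF_3<1.116$ on $[0,\sqrt p]$.

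Next apply Lemma~\ref{lem2} with $\eps=1/p$. We have $\Lambda\geq0.925^{10}-\rme^{-3}>0.639^2$. The tail mean $\varphi(z_\eps)/\eps$ decreases in $\eps$ and exceeds $1.75$ at $\eps=0.1$. So $\cF(\sqrt p)>1.118$, and $\cF_1>\cF_3$ at $\beta=\sqrt p$. At $\beta=0$ we have $\cF_1\leq1.44\ln2<\ln3=\cF_3$. Hence $\cF_1=\cF_3=\cF$ at some $\beta_1\in(0,\sqrt p)$.

By convexity,
\[
\beta_1\cF'(\beta_1+)\geq\cF_1(\beta_1)-\cF_1(0)\geq\ln3-1.44\ln2>0.100 .
\]
In the third sector, Gaussian integration by parts expresses the $\beta$-derivative as $\beta$ times the average of $R_{\sigma\sigma}^p-R_{\sigma\sigma'}^p$ over two replicas. The average of $R_{\sigma\sigma'}^p$ is non-negative, because this kernel is positive semidefinite. Thus
\[
\beta_1\cF'(\beta_1-)\leq\beta_1\cF_3'(\beta_1-)\leq p\,(5/8)^p<0.091 .
\]
The entropy $\cF-\beta\cF'$ therefore jumps at $\beta_1$. \proofend

\subsubsection{Discussion}

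The numerical results of Ref.~\cite{TSC} concern small $p$ and do not conflict with ours. Taken together, the two suggest that the stable 1RSB phase of this model occupies a bounded range of $p$: it appears at $p\approx2.5$, and by Theorem~\ref{th2} it disappears again. We do not claim that $10$ is the smallest $p$ with latent heat.

The outcome depends on the molecule. For the axial quadrupole $3J_z^2-{\bf J}({\bf J}+1)$ with integer ${\bf J}\geq3$, we have $r=({\bf J}+1)/(2{\bf J}-1)$. The values $4/5$ and $5/7$ exceed $r_c$, and the next value $2/3$ does not. At large $p$ there is thus a 1RSB phase for ${\bf J}=3$ and $4$, and none for ${\bf J}\geq5$. The case ${\bf J}=2$ has $r=1$ and is not covered.

\section{Conclusions\label{Sec:Conc}}

We have added the large-$p$ regime to the phase diagram of generalized $p$-spin glasses without reflection symmetry. When the extreme eigenvalues of $\U$ have different moduli, the RS phase ends in a first-order transition at the temperature (\ref{Tc}). The glass is a nearly uniform state with a density of defects of order $1/p$. It is exactly 1RSB in a window of temperatures for $r>r_c$, and never for $r<r_c$.

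Some questions remain. The value of $p$ beyond which Theorems~\ref{th1} and~\ref{th2} hold is not explicit, and Theorem~\ref{th2} does not decide whether a 1RSB phase exists exactly at $r=r_c$. In case (b) of that theorem we expect full RSB. We have proved that the number of steps diverges with $p$, but not that the support of $\mu$ contains an interval.

\appendix

\section{Proof of Lemma~\ref{lem1}}

We use the regularity of $\Phi$ and the control representation of Auffinger and Chen~\cite{AC,JT}:
\[
\fl\Phi(0,0)=\max_{|u|\leq1}\E\left[\Phi\Big(\tau(1),W_{\tau(1)}+\int_0^{\tau(1)}m_tu_t\,\rmd t\Big)-\frac12\int_0^{\tau(1)}m_tu_t^2\,\rmd t\right].
\]
The maximum is over adapted processes $u$ and is attained at $u=M$. The same formula holds for any starting point $(t,x)$. These facts are stated in~\cite{AC,JT} for the terminal function $\ln\cosh x$. Their proofs use only that it is smooth and convex, with bounded derivatives and slope at most one, which is also true here.

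The representation shows that $\Phi$ is convex in $m$ and changes by at most $2\int|\delta m|\,\rmd t$ under a change $\delta m$. The first variation of $\Phi(0,0)$ is $\frac12\int\Gamma_t\,\delta m_t\,\rmd t$.

\textit{Uniqueness.} We follow~\cite{JT}. Suppose that two minimizers differ by $\delta m$, and let $M$ be the optimal control for their average. The terminal function is strictly convex, so equality in the convexity inequality requires $\int\delta m_tM_t\,\rmd t=0$ almost surely. The variance of this integral is $\int(\int_t^{\tau(1)}\delta m_s\,\rmd s)^2\,\E C_t^2\,\rmd t$. Since $C_t>0$, we get $\delta m=0$. By uniqueness and compactness, $\min_\mu\cP$ is differentiable in $w$ and $\beta$, and its derivatives can be computed at fixed $\mu$.

\textit{Statements (i) and (ii).} We have $\partial_w\cP=\frac12\tau'(w)(\E\langle\U^2\rangle-w)$ and $0<\E\langle\U^2\rangle<1$. So every maximizer is interior and satisfies $w=\E\langle\U^2\rangle$.

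The derivative of $\cP$ in the direction from $\mu$ to a unit mass at $t$ is $\frac12[\int g\,\rmd\mu-g(t)]$. It is non-negative for all $t$, so $\mu$ is carried by the maximizers of $g$. At an interior maximizer, $\Gamma_t=q(t)$ and $\lambda_t\geq0$. The point $q=1$ is not a maximizer, because $\Gamma<1$. If $q=0$ is one, then $\Gamma_0=0$ and $\lambda_0=1$. Finally, $q(t_+)=\E\langle\U\rangle^2<w$.

\textit{Statements (iii) and (iv).} On the support, $g$ is constant and $\Gamma=q$. Integration by parts therefore gives
\begin{equation}\label{zero}
\int_0^{t_+}m\,\rmd g=\int_0^{t_+}m\,\rmd(\Gamma-q)=\int_0^{t_+}t\,m\,\rmd(\Gamma-q)=0 .
\end{equation}
By Eq.~(\ref{ito}), $\rmd\chi=-m\,\rmd\Gamma$. For $t\geq t_+$ the single-site Gibbs weights are martingales, so $\chi_t=w-\Gamma_t$ there. Put $\Xi=\int_{t_+}^\theta[w-q(t)]\,\rmd t\geq0$. With Eq.~(\ref{zero}) we obtain
\[
\chi_0=\int_0^wm\,\rmd q,\qquad\int_0^{t_+}\chi\,\rmd t=\cE-\Xi,\qquad\int_{t_+}^\theta\chi\,\rmd t=\Xi+D .
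\]
These give the first two relations in Eq.~(\ref{ident}).

For the third, write $\cP=\Phi(0,0)-\frac12\int_0^\theta mq\,\rmd t$. It\^o's formula and the definition of $\cS$ give
\begin{eqnarray*}
\Phi(0,0)=\cS+\E X_{t_+}M_{t_+}+\case12(\theta-t_+)w-\case12\int_0^{t_+}m\Gamma\,\rmd t,\\
\E X_{t_+}M_{t_+}=\int_0^{t_+}(m\Gamma+\chi)\,\rmd t .
\end{eqnarray*}
By Eq.~(\ref{zero}), $\cF=\cS+\cE-\Xi/2\leq\cS+\cE$.

Lastly, we differentiate Eq.~(\ref{pde}), written in the variable $q$, with respect to $\beta$. This gives
\[
\beta\,\partial_\beta\cP=\int_0^{t_+}(\chi+m\Gamma)\,\rmd t+(\theta-t_+)w-\int_0^\theta mq\,\rmd t=\cE .
\]
At fixed $w$, the function $\min_\mu\cP$ lies below $\cF$ for all $\beta$ and touches it at the equilibrium. This proves (iv). \proofend

\end{document}
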